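\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\CC{\mathbb{C}}
\def\fg{\mathfrak{g}}
\def\fp{\mathfrak{p}}
\def\fs{\mathfrak{s}}
\def\fn{\mathfrak{n}}
\def\fr{\mathfrak{r}}
\def\fd{\mathfrak{d}}
\def\fu{\mathfrak{u}}
\def\so{\mathfrak{so}}
\def\Der{\mathsf{Der}}
\def\Hom{\mathsf{Hom}}
\def\Alt{\mathsf{Alt}}
\def\res{\mathsf{res}}

\title{Non-perfect rigid Lie algebras with nilpotent radical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In Carles' description of rigid complex Lie algebras (1984) there is a class
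whose existence was left open: the rigid algebras that have nilpotent radical,
are not perfect and have no abelian direct factor. We prove that this class is
non-empty in every sufficiently large dimension. For each $k\geq 2$ we
construct an indecomposable Lie algebra with nilpotent radical whose adjoint
cohomology vanishes in degrees $0,1,2$ and whose largest solvable quotient is
the algebra of strictly upper triangular $k\times k$ matrices. The examples are
derivation algebras of orthogonal Lie algebras over quotients of path algebras
of graphs.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The study of rigid Lie algebras goes back to the works of Gerstenhaber
\cite{Ger} and of Nijenhuis and Richardson \cite{NR}. A complex Lie algebra
$\fg$ of dimension $N$ is rigid if its isomorphism class is open in the variety
of all Lie brackets on $\CC^N,$ so that the closure of this class is an
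irreducible component of the variety. The condition $H^2(\fg,\fg)=0$ is
sufficient for rigidity \cite{NR}, but not necessary \cite{Ric}. Besides
semisimple algebras, the classical examples include Borel subalgebras and their
analogues \cite{LL} and certain semidirect products of semisimple algebras with
their modules \cite{Ric}. Solvable rigid algebras have been classified in small
dimensions \cite{GA}.

The general structure of rigid Lie algebras was described by Carles \cite{Car}.
In his description a rigid Lie algebra $\fg$ with \emph{nilpotent radical}
belongs to one of three classes:
\begin{itemize}
\item[(a)] $\fg$ is perfect;
\item[(b)] $\fg$ is the direct product of a perfect algebra and $\CC$;
\item[(c)] $\fg$ is not perfect and has no non-zero abelian direct factor.
\end{itemize}
The first class contains $\mathfrak{sl}_2,$ and the second contains
$\mathfrak{gl}_2.$ For the third class Carles obtained strong restrictions.
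Their source is that an algebra of this class has an ideal of codimension one,
and the action of a complementary element can be perturbed by any derivation of
the ideal. The radical has to stay nilpotent under such a perturbation, so the
ideal has no non-zero semisimple derivations vanishing on a Levi subalgebra. In
particular, the usual constructions of rigid algebras, which start from a
grading, never give an algebra of class (c). As far as we know, it has remained
unknown whether this class is empty. The conjecture attributed to Vergne, that
nilpotent Lie algebras of dimension at least two are not rigid (see
\cite{Ver,GOH}), says precisely that it contains no algebra with zero Levi
subalgebra.

The purpose of this paper is to show that the class (c) is not empty. Let
$\fu_k$ be the Lie algebra of strictly upper triangular $k\times k$ matrices.
For every $k\geq 2$ we construct an indecomposable Lie algebra $\fg_k$ with
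nilpotent radical and a perfect ideal $\fp_k\subseteq\fg_k$ such that
(Theorem \ref{th:main})
\begin{equation}
H^0(\fg_k,\fg_k)=H^1(\fg_k,\fg_k)=H^2(\fg_k,\fg_k)=0,
\hspace{1cm} \fg_k/\fp_k\cong \fu_k.
\end{equation}
Thus, for indecomposable algebras of class (c), neither the dimension of the
abelianisation nor the nilpotency class of a nilpotent quotient is bounded. The
algebra $\fg_2$ has dimension $421,$ and we deduce that there is an algebra of
class (c) in every dimension $N\geq 435$ (Corollary \ref{cor:dimensions}). So
the extension of Vergne's conjecture to algebras with an arbitrary Levi
subalgebra is false. Our examples have non-zero Levi subalgebras, and we make
no claim about the conjecture itself.

The closest earlier examples known to us are the non-semisimple perfect Lie
algebras without centre and without outer derivations found by Angelopoulos
\cite{Ang} and Benayadi \cite{Ben}. They also have no gradings of the kind
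described above. However, they are perfect, and Burde and Wagemann showed that
the second adjoint cohomology of Benayadi's example does not vanish \cite{BW}.

Our construction goes through associative algebras. In Section \ref{sec:lie} we
reduce the problem to finding a perfect Lie algebra with prescribed first and
second cohomology. In Section \ref{sec:involution} we consider quotients $B$ of
the path algebra of a graph, with the involution that reverses paths. In
Section \ref{sec:orthogonal} we control the low dimensional cohomology of the
Lie algebra $\so_5(B)$ by the relations of $B.$ This comparison is modelled on
the use of invariant theory by Loday and Procesi \cite{LP}, who computed the
stable homology of orthogonal Lie algebras with trivial coefficients.

Section \ref{sec:B} contains the construction of the associative algebras
$B_k.$ The graph is a fan and a pentagon glued at a vertex, and there are three
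ingredients. Relations taken from the zigzag algebras of Huerfano and Khovanov
\cite{HK}, imposed at only some of the vertices, force all edges to have the
same degree in any grading. One relation between paths of lengths two and three
forces this degree to be zero (cf.\ the ungradable algebras of \cite{BBFS}).
Parallel paths in the fan produce the algebra $\fu_k$ of nilpotent derivations.
The main point is that the first order deformations of the relations depend on
exactly as many parameters as there are edges, so that all of them come from
rescaling the edges. In Section \ref{sec:rigid} we put these results together.

\section{Cohomology of Lie algebras}\label{sec:lie}

Throughout the paper the ground field is $\CC.$ All Lie algebras and their
modules are finite dimensional, and $\partial_L$ is the Chevalley--Eilenberg
differential.

\subsection{Two classical theorems}

We use the following rigidity criterion.

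\begin{theorem}[\cite{NR}]\label{th:NR}
If $H^2(\fg,\fg)=0,$ then $\fg$ is rigid.
\end{theorem}

Let $\fp=\fs\ltimes\fn$ be a Lie algebra with $\fs$ semisimple, and let $M$ be
a $\fp$-module. A cochain $\Lambda^p\fp\to M$ is called \emph{relative} if it
is $\fs$-equivariant and vanishes whenever one of its arguments is in $\fs.$ So
relative cochains are the same as elements of $\Hom_\fs(\Lambda^p\fn,M).$ Since
$H^1(\fs,\CC)=H^2(\fs,\CC)=0,$ the factorisation theorem of Hochschild and
Serre has the following particular case.

\begin{theorem}[{\cite[Th.~12, Th.~13]{HS}}]\label{th:HS}
For $p=1,2$ every class in $H^p(\fp,M)$ is represented by a relative cocycle.
\end{theorem}

\subsection{Derivation algebras of perfect Lie algebras}

\begin{proposition}\label{prop:der}
Let $\fp$ be a perfect Lie algebra with trivial centre such that
$H^2(\fp,\fp)=0$ and $H^2(\fp,\CC)=0.$ Let $\fd$ be a Lie algebra of
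derivations of $\fp$ such that the natural map $\fd\to H^1(\fp,\fp)$ is
bijective, and set $\fg=\fd\ltimes\fp.$ Then
\begin{equation}
H^p(\fp,\fg)=0, \hspace{1cm} H^p(\fg,\fg)=0, \hspace{1cm} p=0,1,2.
\end{equation}
\end{proposition}
\begin{proof}
Consider the short exact sequence of $\fp$-modules $0\to\fp\to\fg\to\fd\to0,$
in which $\fd$ is a trivial module. By assumption
$H^0(\fp,\fp)=0$ and $H^1(\fp,\fd)=0.$ Hence we have an exact sequence
\begin{equation}
0\to H^0(\fp,\fg)\to \fd\to H^1(\fp,\fp)\to H^1(\fp,\fg)\to 0.
\end{equation}
Up to sign, the middle map is the natural one. So
$H^0(\fp,\fg)=H^1(\fp,\fg)=0.$ In the exact sequence
$H^2(\fp,\fp)\to H^2(\fp,\fg)\to H^2(\fp,\fd)$ both outer terms vanish, and so
$H^2(\fp,\fg)=0.$ The statement about $H^p(\fg,\fg)$ now follows from the
spectral sequence
$H^i(\fd,H^j(\fp,\fg))\Rightarrow H^{i+j}(\fg,\fg)$ of \cite{HS}.
\end{proof}

\section{Path algebras with involution}\label{sec:involution}

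\subsection{Admissible ideals}

Let $\Gamma$ be a finite graph without loops and multiple edges. A \emph{path}
of length $l\geq0$ is a sequence of vertices $(v_0,\dots,v_l)$ in which
consecutive vertices are adjacent. Paths of length one are called
\emph{arrows}, so each edge gives two arrows. The path algebra $T$ has the set
of paths as a basis. The product of two paths is their concatenation if the
first one ends where the second one starts, and is zero otherwise. We set
$e_v=(v),$ denote by $S$ the span of the idempotents $e_v,$ and denote by
$T_{\geq l}$ the span of paths of length at least $l.$ The formula
\begin{equation}
(v_0,\dots,v_l)^*=(v_l,\dots,v_0)
\end{equation}
defines a $\CC$-linear anti-automorphism of $T.$

\begin{definition}
An ideal $I\subseteq T$ with quotient $B=T/I$ is \emph{admissible} if
\begin{itemize}
\item $I^*=I$ and $T_{\geq l}\subseteq I\subseteq T_{\geq 2}$ for some $l$;
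\item $x^*=x$ for every vertex $v$ and every $x\in e_vBe_v.$
\end{itemize}
\end{definition}

In this section and the next one we fix an admissible ideal $I.$ The image of
$T_{\geq1}$ in $B$ is a nilpotent ideal $J,$ and $B=S\oplus J.$ The arrows form
a basis of $J/J^2.$

\subsection{The restriction map}

A linear map $f$ between spaces with involution is called \emph{self-adjoint}
if $f(x^*)=f(x)^*.$ We denote by $\Der^+(T,B)$ the space of self-adjoint
derivations $T\to B$ vanishing on $S.$ To give such a derivation is the same as
to choose, for one arrow $(v,w)$ of each edge, its image in $e_vBe_w.$ We
denote by $\Hom^+(I,B)$ the space of self-adjoint homomorphisms of
$T$-bimodules $I\to B.$ Since $I$ acts on $B$ by zero, restriction to $I$
defines a map
\begin{equation}
\res:\Der^+(T,B)\longrightarrow \Hom^+(I,B).
\end{equation}
Its kernel is the Lie algebra of self-adjoint derivations of $B$ vanishing on
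$S.$ We denote it by $\fd(B).$

\subsection{Hochschild cocycles}

We denote by $\partial_H$ the Hochschild differential on multilinear maps
$\varphi:B^p\to B.$ Such a map is called \emph{normalised} if it factors
through a homomorphism of $S$-bimodules $B\otimes_S\dots\otimes_SB\to B$ and
vanishes whenever one of its arguments is in $S.$ We set
\begin{equation}
\varphi^\dagger(x_1,\dots,x_p)=\varphi(x_p^*,\dots,x_1^*)^*
\end{equation}
and call $\varphi$ self-adjoint if $\varphi^\dagger=\varphi.$ The following
lemma is the standard description of second cohomology by a presentation,
adapted to involutions.

\begin{lemma}\label{lemma:hochschild}
If $\res$ is surjective, then every normalised self-adjoint $2$-cocycle
$\varphi$ has the form $\partial_H\chi,$ where $\chi$ is normalised and
self-adjoint.
\end{lemma}
\begin{proof}
Consider the space $B\oplus B\varepsilon$ with the product
\begin{equation}
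(x+x'\varepsilon)(y+y'\varepsilon)=xy+(xy'+x'y+\varphi(x,y))\varepsilon.
\end{equation}
By the assumptions on $\varphi$ it is an associative algebra containing $S,$
and $x+x'\varepsilon\mapsto x^*+(x')^*\varepsilon$ is its anti-automorphism.
There is a unique algebra homomorphism $T\to B\oplus B\varepsilon$ which is
identical on the idempotents $e_v$ and on arrows, and it commutes with the
involutions. Write it as $t\mapsto \bar t+F(t)\varepsilon.$ Then $F$ is
self-adjoint, $F(S)=0$ and
\begin{equation}\label{eq:F}
F(t_1t_2)=\bar t_1F(t_2)+F(t_1)\bar t_2+\varphi(\bar t_1,\bar t_2).
\end{equation}
It follows that $F|_I\in\Hom^+(I,B).$ Choose $\Delta\in\Der^+(T,B)$ such that
$\Delta|_I=F|_I.$ Then $\Delta-F$ induces a self-adjoint map $\chi:B\to B.$ By
\eqref{eq:F} it is normalised, and
$x\chi(y)-\chi(xy)+\chi(x)y=\varphi(x,y).$
\end{proof}

\section{Orthogonal Lie algebras}\label{sec:orthogonal}

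\subsection{Definition and decomposition}

We extend the involution to the matrix algebra $M_5(B)$ by
$(X^*)_{ij}=(X_{ji})^*$ and consider the Lie algebra
\begin{equation}
\fp=\so_5(B)=\{X\in M_5(B)\mid X^*=-X\}.
\end{equation}
For $x\in B$ and $i\ne j$ it contains the element
\begin{equation}
x[i,j]=xE_{ij}-x^*E_{ji},
\end{equation}
where $E_{ij}$ are the matrix units. We have $\fp=\fs\ltimes\fn,$ where
$\fn=\fp\cap M_5(J)$ is a nilpotent ideal and $\fs=\fp\cap M_5(S)$ is a direct
sum of copies $\fs_v$ of $\so_5(\CC)$ indexed by the vertices. The group
$G=\prod_v SO_5(\CC)\subseteq M_5(S),$ whose Lie algebra is $\fs,$ acts on
$M_5(B)$ by conjugation. If $V_v$ is the standard module of the $v$-th factor,
then
\begin{equation}\label{eq:blocks}
M_5(e_vBe_w)\cong V_v\otimes V_w\otimes e_vBe_w.
\end{equation}
Fix an order on the vertices. Since the involution is identical on $e_vBe_v,$
we obtain an isomorphism of $\fs$-modules
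\begin{equation}\label{eq:decomposition}
\fp\cong\bigoplus_v \Lambda^2V_v\otimes e_vBe_v\ \oplus\
\bigoplus_{v<w}V_v\otimes V_w\otimes e_vBe_w.
\end{equation}
The same formula holds for $\fn$ with $J$ in place of $B.$ The modules
$\Lambda^2V_v$ and $V_v\otimes V_w$ $(v<w)$ are irreducible, non-trivial and
pairwise non-isomorphic. In particular,
\begin{equation}\label{eq:perfect}
[\fs,\fp]=\fp,\hspace{1cm}\fp^{\fs}=0,
\end{equation}
and so $\fp$ is perfect and has trivial centre.

\subsection{Relative cochains}

We extend a multilinear map $\varphi:B^p\to B$ to matrices by the rule of
matrix multiplication:
\begin{equation}
\varphi(X^1,\dots,X^p)_{i_0i_p}=\sum_{i_1,\dots,i_{p-1}}
\varphi(X^1_{i_0i_1},\dots,X^p_{i_{p-1}i_p}).
\end{equation}
For $X^1,\dots,X^p\in\fp$ we set
\begin{equation}
(\Alt\,\varphi)(X^1,\dots,X^p)=\sum_{\sigma}{\sf sgn}(\sigma)\,
\varphi(X^{\sigma(1)},\dots,X^{\sigma(p)})\in M_5(B),
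\end{equation}
where the sum is over all permutations. Extension to matrices commutes with the
Hochschild differential, and antisymmetrisation takes the Hochschild
differential to the Chevalley--Eilenberg differential. Therefore
\begin{equation}\label{eq:chain}
\partial_L(\Alt\,\varphi)=\Alt(\partial_H\varphi).
\end{equation}

\begin{lemma}\label{lemma:injective}
If $1\leq p\leq3$ and $\Alt\,\varphi=0,$ then $\varphi=0.$
\end{lemma}
\begin{proof}
Take $X^i=x_i[i,i+1].$ Only the identity permutation contributes to the entry
of $(\Alt\,\varphi)(X^1,\dots,X^p)$ in position $(1,p+1),$ and this entry is
$\varphi(x_1,\dots,x_p).$
\end{proof}

\begin{lemma}\label{lemma:invariants}
Let $p=1,2.$ If $\varphi:B^p\to B$ is self-adjoint, then $\Alt\,\varphi$ takes
values in $\fp.$ Every relative cochain $\Phi:\Lambda^p\fp\to\fp$ has the form
$\Alt\,\varphi$ for a normalised self-adjoint $\varphi.$
\end{lemma}
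\begin{proof}
Consider the $G$-equivariant projection $P:M_5(B)\to\fp$ given by
$P(X)=\frac12(X-X^*).$ For $X,Y\in\fp$ we have
$\varphi(X)^*=-\varphi^\dagger(X)$ if $p=1,$ and
$\varphi(X,Y)^*=\varphi^\dagger(Y,X)$ if $p=2.$ In both cases we obtain
\begin{equation}\label{eq:P}
P\circ\Alt\,\varphi=\Alt\big(\tfrac12(\varphi+\varphi^\dagger)\big).
\end{equation}
This proves the first statement.

Precomposing $\Phi$ with $P$ in each argument we get a $G$-equivariant map
$M_5(J)^{\otimes p}\to M_5(B).$ By \eqref{eq:blocks}, such maps are described
by $G$-invariants in tensor products of $2p+2\leq6$ modules of the form $V_v.$
These modules correspond to the row and column indices of the arguments and of
the value. If some vertex occurs in such a product an odd number of times, then
at least two vertices do, and one of them occurs once or three times. The group
$SO_5(\CC)$ has no invariants in the first and the third tensor powers of the
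standard module, so in this case there are no invariants. In even tensor powers
the invariants of $SO_5(\CC)$ are those of
$O_5(\CC)=SO_5(\CC)\times\{\pm1\},$ and by the first fundamental theorem
\cite[Ch.~II]{Wey} they are spanned by complete contractions. Hence our map is
a sum of maps, each of which is given by the following data: a block
\eqref{eq:blocks} for each argument and for the value; a partition of the
$2p+2$ matrix indices into pairs, such that paired indices belong to the same
vertex; and a multilinear map between the coefficient spaces of the blocks.

Restrict this sum to $\fn$ and compose it with $P.$ The result is $\Phi$ again.
A summand that pairs the two indices of one argument vanishes, because the
diagonal blocks of elements of $\fp$ are skew-symmetric matrices. A summand
that pairs the two indices of the value gives scalar matrices over $e_vBe_v,$
and so it is killed by $P.$

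Assume that $p=2.$ In each remaining summand any two of the three matrices
share exactly one index. The equation $X_{ji}=-(X_{ij})^*$ allows us to
transpose an argument at the cost of changing the map on coefficients. Hence
such a summand has the form $\varphi(X,Y)$ or $\varphi(Y,X)$ with a normalised
$\varphi,$ according to which argument shares the row index of the value. So
\begin{equation}
\Phi(X,Y)=P\big(\varphi_1(X,Y)+\varphi_2(Y,X)\big)
\end{equation}
for some normalised $\varphi_1,\varphi_2.$ Since $\Phi$ is alternating,
$\Phi=P\circ\Alt\,\varphi_0$ with $\varphi_0=\frac12(\varphi_1-\varphi_2).$ For
$p=1$ the same transposition gives $\Phi=P\circ\Alt\,\varphi_0$ with a
normalised $\varphi_0$ at once. It remains to use \eqref{eq:P}.
\end{proof}

\subsection{Cohomology in low dimensions}

The Lie algebra $\fd(B)$ acts on $\fp$ by derivations entrywise, and by Lemma
\ref{lemma:injective} this action is faithful.

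\begin{proposition}\label{prop:adjoint}
The natural map $\fd(B)\to H^1(\fp,\fp)$ is bijective. If $\res$ is surjective,
then $H^2(\fp,\fp)=0.$
\end{proposition}
\begin{proof}
Let $p=1,2.$ By Theorem \ref{th:HS} and Lemma \ref{lemma:invariants}, a class
in $H^p(\fp,\fp)$ is represented by a cocycle $\Alt\,\varphi$ with $\varphi$
normalised and self-adjoint. By \eqref{eq:chain} and Lemma
\ref{lemma:injective} we have $\partial_H\varphi=0.$

For $p=1$ this means that $\varphi\in\fd(B),$ so the natural map is surjective.
If an element of $\fd(B)$ acts as ${\sf ad}(X)$ for some $X\in\fp,$ then $X$
commutes with $\fs,$ and $X=0$ by \eqref{eq:perfect}. So the map is injective.

For $p=2$ Lemma \ref{lemma:hochschild} gives $\varphi=\partial_H\chi$ with
$\chi$ self-adjoint. Then $\Alt\,\chi$ takes values in $\fp$ and
$\Alt\,\varphi=\partial_L(\Alt\,\chi).$
\end{proof}

Now we turn to trivial coefficients. Each of the irreducible modules in
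\eqref{eq:decomposition} has a non-degenerate invariant \emph{symmetric} form.
By Schur's lemma a relative cochain $\Psi:\Lambda^2\fp\to\CC$ is the same as a
family of \emph{alternating} forms $\psi_{vw}$ on the spaces $e_vJe_w,$ where
$v\leq w.$ For $v<w$ these forms are given by
\begin{equation}
\psi_{vw}(x,y)=\Psi(x[1,3],y[1,3]).
\end{equation}

\begin{lemma}\label{lemma:trivial}
Let $\Psi:\Lambda^2\fp\to\CC$ be a relative cocycle, let $u<w,$ and let
$x\in e_uJe_v,$ $y\in e_vJe_w$ and $z\in e_uJe_w.$ If $zy^*=0$ and $x^*z=0,$
then $\psi_{uw}(xy,z)=0.$
\end{lemma}
\begin{proof}
For $X=x[1,2],$ $Y=y[2,3]$ and $Z=z[1,3]$ we have
\begin{equation}
[X,Y]=(xy)[1,3],\hspace{7mm}[Y,Z]=(zy^*)[1,2],\hspace{7mm}[Z,X]=(x^*z)[2,3].
\end{equation}
So the cocycle identity for $X,Y,Z$ reduces to $\Psi([X,Y],Z)=0.$
\end{proof}

\section{The algebras \texorpdfstring{$B_k$}{Bk}}\label{sec:B}

\subsection{Definition}

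Fix $k\geq2.$ The graph $\Gamma_k$ has vertices $0,1,\dots,k$ and $a,b,c,d.$ It
has $2k+4$ edges:
\begin{itemize}
\item the \emph{spokes} $\{0,i\}$ for $1\leq i\leq k$;
\item the \emph{rim edges} $\{i,i+1\}$ for $1\leq i<k$;
\item the edges $\{0,a\},\{a,b\},\{b,c\},\{c,d\},\{d,0\}$ of a pentagon.
\end{itemize}
The vertex $b$ and the positive even vertices are called \emph{white}, and all
other vertices are called \emph{black}. The graph $\Gamma_4$ looks as follows.
\begin{center}
\begin{tikzpicture}[scale=0.9,
bl/.style={circle,draw,fill=black,inner sep=1.8pt},
wh/.style={circle,draw,fill=white,inner sep=1.8pt}]
\node[bl,label=above:$0$] (O) at (0,0) {};
\node[bl,label=above:$a$] (A) at (-1.1,1.1) {};
\node[wh,label=left:$b$] (B) at (-2.5,0.7) {};
\node[bl,label=left:$c$] (C) at (-2.5,-0.7) {};
\node[bl,label=below:$d$] (D) at (-1.1,-1.1) {};
\node[bl,label=right:$1$] (V1) at (1.7,1.3) {};
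\node[wh,label=right:$2$] (V2) at (2.3,0.45) {};
\node[bl,label=right:$3$] (V3) at (2.3,-0.45) {};
\node[wh,label=right:$4$] (V4) at (1.7,-1.3) {};
\draw (O)--(A)--(B)--(C)--(D)--(O);
\draw (O)--(V1)--(V2)--(V3)--(V4)--(O);
\draw (O)--(V2);
\draw (O)--(V3);
\end{tikzpicture}
\end{center}

A path is called \emph{straight} if it or its reverse is a subpath (that is, a
consecutive subsequence) of one of the paths
\begin{equation}\label{eq:straight}
(d,0,a,b),\hspace{7mm}(d,c,b),\hspace{7mm}(0,i,i+1,\dots,k),\quad 1\leq i\leq k.
\end{equation}
In particular, all paths of length at most one are straight. A \emph{return} at
$v$ is a path of the form $(v,w,v).$ A path is \emph{forbidden} if it is
neither straight nor a return at a black vertex.

\begin{definition}
We denote by $I_k\subseteq T$ the subspace spanned by
\begin{enumerate}
\item all forbidden paths;
\item the differences of two returns at the same black vertex;
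\item the element $r=(d,0,a,b)-(d,c,b)$ and the element $r^*.$
\end{enumerate}
\end{definition}

A path containing a forbidden subpath is forbidden. Every proper extension of a
path occurring in (2) or (3) is forbidden as well. Hence $I_k$ is an ideal, and
we set
\begin{equation}
B=B_k=T/I_k.
\end{equation}
We denote a path and its image in $B$ by the same symbol. For a black vertex
$v$ we denote by $\ell_v\in B$ the common image of the returns at $v.$ Note
that $\ell_vJ=J\ell_v=0.$ The algebra $B$ has a basis consisting of the
elements $\ell_v$ and of the straight paths other than $(d,0,a,b)$ and
$(b,a,0,d).$ This gives the following description of the spaces $e_vBe_w.$
\begin{itemize}
\item The space $e_vBe_v$ has the basis $e_v,\ell_v$ if $v$ is black, and the
basis $e_v$ if $v$ is white.
\item For $1\leq j\leq k$ the space $e_0Be_j$ has the basis
$(0,i,i+1,\dots,j),$ where $1\leq i\leq j,$ and $e_jBe_0=(e_0Be_j)^*.$
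\item For any other pair $v\ne w$ the space $e_vBe_w$ is one-dimensional if $v$
and $w$ are the ends of a straight path, and is zero otherwise.
\end{itemize}
In particular, $I_k$ is admissible. We also see that right multiplication by
$(j,j+1)$ is an injective map
\begin{equation}\label{eq:hyperplane}
e_0Be_j\longrightarrow e_0Be_{j+1},\hspace{1cm}1\leq j<k,
\end{equation}
whose image is a hyperplane.

\subsection{Forbidden paths}

Two distinct arrows $\alpha,\beta$ starting at the same vertex, as well as the
corresponding edges, are called \emph{orthogonal} if the path $\beta^*\alpha$
is forbidden. Up to reversal, the paths $\beta^*\alpha$ arising in this way are
\begin{equation}\label{eq:orthogonal}
\begin{split}
&(a,0,i),\qquad (d,0,i),\qquad (a,b,c),\qquad (c,d,0),\\
&(i,0,j)\ \text{ with } i<j,\qquad (0,i+1,i),
\end{split}
\end{equation}
where $i$ and $j$ are positive.

\begin{lemma}\label{lemma:forbidden}
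A forbidden path contains one of the following: a return at a white vertex; a
path $\beta^*\alpha$ with orthogonal $\alpha,\beta$; a path
$\beta\beta^*\alpha$ or its reverse, where $\alpha$ and $\beta$ are (possibly
equal) arrows starting at the same vertex.
\end{lemma}
\begin{proof}
If the path contains a return, then either it is a return at a white vertex, or
it has length at least three and contains a subpath of the third kind. For
paths without returns, it suffices to check that a path is straight if all its
subpaths of length two are straight. The straight paths of length two are
$(d,0,a),$ $(0,a,b),$ $(d,c,b),$ $(0,i,i+1),$ $(i,i+1,i+2)$ with $i\geq1,$ and
their reverses. They can overlap in an arrow only along the paths
\eqref{eq:straight} and their reverses, which proves the lemma.
\end{proof}

\subsection{Derivations}

For a function $\omega$ from the set of edges to $\CC$ we denote by
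$\Delta_\omega\in\Der^+(T,B)$ the derivation that multiplies each arrow by the
value of $\omega$ on its edge. For $1\leq i<j\leq k$ we denote by
$\delta_{ij}\in\Der^+(T,B)$ the derivation such that
\begin{equation}
\delta_{ij}(0,j)=(0,i,i+1,\dots,j)
\end{equation}
and $\delta_{ij}$ vanishes on the arrows of all other edges. By the description
of the spaces $e_vBe_w,$ every element of $\Der^+(T,B)$ can be written uniquely
as
\begin{equation}\label{eq:derivation}
\Delta_\omega+\sum_{i<j}\lambda_{ij}\delta_{ij},\hspace{1cm}\lambda_{ij}\in\CC.
\end{equation}

\begin{lemma}\label{lemma:delta}
The derivations $\delta_{ij}$ vanish on $I_k$ and span a Lie subalgebra of
$\fd(B)$ isomorphic to $\fu_k.$
\end{lemma}
\begin{proof}
The value of $\delta_{ij}$ on a path $\gamma$ is the sum of the paths obtained
from $\gamma$ by replacing one occurrence of $(0,j)$ or $(j,0)$ by
$(0,i,\dots,j)$ or $(j,\dots,i,0)$ respectively. The only non-forbidden paths
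containing $(0,i,\dots,j)$ are the paths $(0,i,\dots,l)$ with $l\geq j.$
Therefore
\begin{equation}\label{eq:delta}
\delta_{ij}(0,j,\dots,l)=(0,i,\dots,l),\hspace{1cm}j\leq l\leq k,
\end{equation}
the same holds for the reversed paths, and $\delta_{ij}$ vanishes on all other
paths. The paths $(0,j,\dots,l)$ and their reverses do not occur in the
elements spanning $I_k,$ so $\delta_{ij}(I_k)=0.$ By \eqref{eq:delta} the
linearly independent operators $\delta_{ij}$ on $B$ multiply as the matrix
units $E_{ij}.$
\end{proof}

\begin{lemma}\label{lemma:weights}
If $\Delta_\omega(I_k)=0,$ then $\omega=0.$
\end{lemma}
\begin{proof}
If $v$ is black, then $\Delta_\omega(v,w,v)=2\omega(\{v,w\})\ell_v.$ Hence
$\omega$ takes the same value on all edges at a black vertex. Let $\omega_0$ be
its value on the edges at $0.$ Each rim edge meets a spoke at an odd vertex,
which is black. The vertices $a,d,c$ are black too. It follows that $\omega$ is
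equal to $\omega_0$ on all edges. Then
$0=\Delta_\omega(r)=(3\omega_0-2\omega_0)\cdot(d,c,b),$ and so $\omega_0=0.$
\end{proof}

\subsection{Deformations of the relations}

\begin{proposition}\label{prop:B}
For the algebra $B_k$ the map $\res$ is surjective, and $\fd(B_k)\cong\fu_k$ is
spanned by the derivations $\delta_{ij}.$
\end{proposition}

The proof is based on two lemmas. In both of them we fix $f\in\Hom^+(I_k,B).$
For arrows $\alpha,\beta$ starting at a black vertex $v$ we write
\begin{equation}
f(\alpha\alpha^*-\beta\beta^*)\in\kappa(\alpha,\beta)e_v+\CC\ell_v,
\hspace{1cm}\kappa(\alpha,\beta)\in\CC.
\end{equation}
Multiplying by $\alpha$ on the right and using $\ell_v\alpha=0,$ we get
\begin{equation}\label{eq:kappa}
\kappa(\alpha,\beta)\,\alpha=f(\alpha\alpha^*\alpha)-f(\beta\beta^*\alpha).
\end{equation}

\begin{lemma}\label{lemma:cubic}
For every arrow $\alpha$ we have $f(\alpha\alpha^*\alpha)=0.$
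\end{lemma}
\begin{proof}
Define $\mu(\alpha)\in\CC$ by the congruence
$f(\alpha\alpha^*\alpha)\equiv\mu(\alpha)\alpha\pmod{J^2}.$ Since $f$ is
self-adjoint, $\mu$ depends only on the edge of $\alpha.$

Let $\alpha,\beta$ be orthogonal arrows starting at $v.$ The ends of the path
$\beta^*\alpha$ are distinct, so $f(\beta^*\alpha)\in J$ and
\begin{equation}\label{eq:J2}
f(\beta\beta^*\alpha)=\beta f(\beta^*\alpha)\in J^2.
\end{equation}
If $v$ is black, then \eqref{eq:kappa} and \eqref{eq:J2} give
$\kappa(\alpha,\beta)=\mu(\alpha).$ Since
$\kappa(\beta,\alpha)=-\kappa(\alpha,\beta),$ we obtain
$\mu(\alpha)=-\mu(\beta).$ If $v$ is white, then
$f(\beta\beta^*)=\lambda e_v$ for some $\lambda\in\CC.$ Multiplying by $\beta$
we get $\lambda=\mu(\beta),$ and multiplying by $\alpha$ we get $\lambda=0$ by
\eqref{eq:J2}. By symmetry $\mu(\alpha)=\mu(\beta)=0.$ Thus $\mu$ takes
opposite values on any two orthogonal edges, and it vanishes on both of them if
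they meet at a white vertex.

The edges $\{0,1\},\{0,2\},\{0,a\}$ are pairwise orthogonal, so $\mu$ vanishes
on them. Every other edge at $0$ is orthogonal to $\{0,1\}.$ The rim edge
$\{i,i+1\}$ is orthogonal to $\{0,i+1\},$ and $\{c,d\}$ is orthogonal to
$\{d,0\}.$ Finally, $\{a,b\}$ and $\{b,c\}$ are orthogonal and meet at a white
vertex. Therefore $\mu=0.$

If the edge of $\alpha=(v,w)$ is not a spoke, then $e_vBe_w=\CC\alpha,$ and we
are done. Let $\alpha=(0,i)$ with $1\leq i\leq k$ and take $\beta=(0,a).$ We
have $\kappa(\alpha,\beta)=\mu(\alpha)=0$ and
$f(\beta^*\alpha)\in e_aBe_i=0.$ So \eqref{eq:kappa} gives
$f(\alpha\alpha^*\alpha)=0.$ The case $\alpha=(i,0)$ follows by applying the
involution.
\end{proof}

\begin{lemma}\label{lemma:vanishing}
All the numbers $\kappa(\alpha,\beta)$ are zero, and $f$ vanishes on all
forbidden paths.
\end{lemma}
\begin{proof}
Let $\alpha\ne\beta$ be arrows starting at a black vertex. If they are
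orthogonal, then $\kappa(\alpha,\beta)=0$ by \eqref{eq:kappa}, \eqref{eq:J2}
and Lemma \ref{lemma:cubic}. Otherwise $\beta^*\alpha$ is straight, and so it
is non-zero in $B.$ Multiplying \eqref{eq:kappa} by $\beta^*$ on the left, we
obtain
\begin{equation}
\kappa(\alpha,\beta)\,\beta^*\alpha
=\beta^*f(\alpha\alpha^*\alpha)-f(\beta^*\beta\beta^*)\alpha=0.
\end{equation}
This proves the first statement.

It remains to check that $f$ vanishes on the three kinds of paths listed in
Lemma \ref{lemma:forbidden}. If $\beta\beta^*$ is a return at a white vertex
$v,$ then $f(\beta\beta^*)\in\CC e_v$ and
$f(\beta\beta^*)\beta=f(\beta\beta^*\beta)=0.$ Hence $f(\beta\beta^*)=0.$

Next, for any arrows $\alpha,\beta$ starting at the same vertex we have
\begin{equation}\label{eq:three}
f(\beta\beta^*\alpha)=0,\hspace{1cm}f(\beta^*\alpha\alpha^*)=0.
\end{equation}
Indeed, for a white vertex the first equation follows from the previous
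paragraph, and for a black vertex it follows from \eqref{eq:kappa}. The second
equation is obtained from the first one by exchanging $\alpha$ and $\beta$ and
applying the involution.

Finally, let $\alpha,\beta$ be orthogonal and set $z=f(\beta^*\alpha).$ By
\eqref{eq:three} we have $\beta z=0$ and $z\alpha^*=0.$ We can assume that
$\beta^*\alpha$ is one of the paths \eqref{eq:orthogonal}. For the four paths
in the first line no straight path has the same ends, so $z=0.$ For the path
$(i,0,j)$ the element $z$ is a multiple of $(i,i+1,\dots,j).$ Since
$\beta=(0,i)$ and $(0,i,\dots,j)\neq0,$ the equation $\beta z=0$ implies $z=0.$
For the path $(0,i+1,i)$ we have $z\in e_0Be_i$ and $\alpha^*=(i,i+1).$ So
$z\alpha^*=0$ implies $z=0,$ because the map \eqref{eq:hyperplane} is
injective.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:B}]
By Lemma \ref{lemma:vanishing}, an element $f\in\Hom^+(I_k,B)$ is determined by
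the element $f(r)$ of the one-dimensional space $e_dBe_b$ and by its values on
differences of returns at black vertices $v,$ which lie in $\CC\ell_v.$ The
differences of returns at $v$ span a space of dimension $\deg(v)-1.$ This
number is $k+1$ for $v=0,$ and it is $1$ for each of the vertices $a,c,d.$ For
an odd vertex $v$ it is the number of rim edges at $v,$ and each of the $k-1$
rim edges has exactly one odd end. Therefore
\begin{equation}
\dim\Hom^+(I_k,B)\leq 1+(k+1)+3+(k-1)=2k+4.
\end{equation}
The derivations $\Delta_\omega$ form a space of dimension $2k+4,$ and $\res$ is
injective on this space by Lemma \ref{lemma:weights}. Hence $\res$ is
surjective. By Lemmas \ref{lemma:delta} and \ref{lemma:weights}, the derivation
\eqref{eq:derivation} is in the kernel of $\res$ if and only if $\omega=0.$
\end{proof}

\begin{remark}
The relation $r$ is the only inhomogeneous one. If we omit $r$ and $r^*,$ then
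the grading by length gives a non-zero semisimple element of $\fd(B),$ and the
radical of $\fd(B)\ltimes\so_5(B)$ is no longer nilpotent.
\end{remark}

\section{Rigid Lie algebras with nilpotent radical}\label{sec:rigid}

\subsection{The main theorem}

For $k\geq2$ we set
\begin{equation}
\fp_k=\so_5(B_k),\hspace{1cm}\fg_k=\fd(B_k)\ltimes\fp_k.
\end{equation}

\begin{theorem}\label{th:main}
For every $k\geq2$ the following holds.
\begin{enumerate}
\item $H^p(\fg_k,\fg_k)=0$ for $p=0,1,2.$ In particular, $\fg_k$ is rigid and
has trivial centre.
\item The radical of $\fg_k$ is nilpotent.
\item The ideal $\fp_k$ is perfect and $\fg_k/\fp_k\cong\fu_k.$ In particular,
$\fu_k$ is the largest solvable quotient of $\fg_k,$ and
$\dim \fg_k/[\fg_k,\fg_k]=k-1.$
\item $\fg_k$ is not a direct product of two non-zero Lie algebras.
\end{enumerate}
Consequently, $\fg_k$ is a rigid Lie algebra of class {\rm(c)}.
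\end{theorem}

We need one more lemma.

\begin{lemma}\label{lemma:H2}
We have $H^2(\fp_k,\CC)=0.$
\end{lemma}
\begin{proof}
Order the vertices so that $0$ is the smallest one. By Theorem \ref{th:HS} it
is enough to show that the alternating forms $\psi_{vw}$ of a relative
$2$-cocycle vanish. This is automatic if $\dim e_vJe_w\leq1,$ so we only have
to consider the forms $\psi_{0,j+1}$ for $1\leq j<k.$

Take $x\in e_0Je_j,$ $y=(j,j+1)$ and $z\in e_0Je_{j+1}.$ The element $zy^*$ is
a combination of the paths $(0,i,\dots,j+1,j),$ which are forbidden. The
element $x^*z$ is a combination of paths from $j$ to $j+1$ through $0,$ which
are also forbidden. By Lemma \ref{lemma:trivial} we obtain
$\psi_{0,j+1}(xy,z)=0.$ So the kernel of $\psi_{0,j+1}$ contains the image of
\eqref{eq:hyperplane}, which is a hyperplane. An alternating form with this
property is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
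We omit the index $k$ and write $\fd=\fd(B_k).$

(1) By \eqref{eq:perfect} the algebra $\fp$ is perfect and has trivial centre.
Propositions \ref{prop:adjoint} and \ref{prop:B} show that
$\fd\to H^1(\fp,\fp)$ is bijective and $H^2(\fp,\fp)=0.$ By Lemma
\ref{lemma:H2} we have $H^2(\fp,\CC)=0.$ So we can apply Proposition
\ref{prop:der} and Theorem \ref{th:NR}.

(2) For $m\geq1$ consider the subspace
\begin{equation}
\fr_m=\{\delta\in\fd\mid\delta(J)\subseteq J^{m+1}\}\oplus(\fp\cap M_5(J^m))
\end{equation}
of $\fg.$ By the Leibniz rule $[\fr_m,\fr_{m'}]\subseteq\fr_{m+m'},$ and
$\fr_m=0$ for large $m.$ Since $\delta_{ij}(J)\subseteq J^2,$ we have
$\fr_1=\fd\oplus\fn.$ This is a nilpotent ideal with the semisimple quotient
$\fs,$ so it is the radical.

(3) This follows from \eqref{eq:perfect} and Proposition \ref{prop:B}.

(4) Assume that $\fg=\fg'\times\fg''.$ The product of the projections of $\fs$
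to $\fg'$ and $\fg''$ is a semisimple subalgebra containing the Levi subalgebra
$\fs,$ so it equals $\fs.$ Hence each simple factor $\fs_v$ lies in $\fg'$ or
in $\fg''.$ If $v$ and $w$ are adjacent, then $[\fs_v,[\fs_w,\fp]]\ne0$ by
\eqref{eq:decomposition}, so $\fs_v$ and $\fs_w$ lie in the same factor. The
graph $\Gamma_k$ is connected, and so we can assume that $\fs\subseteq\fg'.$
Then $\fp=[\fs,\fp]\subseteq\fg'.$ Therefore $\fg''\subseteq H^0(\fp,\fg),$ and
this space is zero by Proposition \ref{prop:der}.
\end{proof}

\subsection{Dimensions}

The graph $\Gamma_k$ has $k+5$ vertices, and $4+\lceil k/2\rceil$ of them are
black. The sum of the dimensions of $e_vBe_w$ over all pairs $v<w$ is $k^2+8,$
where $k^2$ comes from the fan and $8$ comes from the pentagon. So
\eqref{eq:decomposition} gives
\begin{equation}
\dim\fg_k=10\big(k+9+\lceil k/2\rceil\big)+25(k^2+8)+\binom k2.
\end{equation}

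\begin{example}
The graph $\Gamma_2$ is a triangle and a pentagon with a common vertex, and
$\dim B_2=36.$ The Lie algebra $\fg_2$ has dimension $421,$ and its Levi
subalgebra is $\so_5(\CC)^{7}.$ Its derived subalgebra $\fp_2$ has codimension
one. A complement is spanned by the derivation $\delta_{12},$ which takes the
arrow $(0,2)$ to the path $(0,1,2)$ and has square zero.
\end{example}

\begin{corollary}\label{cor:dimensions}
For every $N\geq435$ there is a rigid Lie algebra of dimension $N$ which has
nilpotent radical, is not perfect and has no non-zero abelian direct factor.
\end{corollary}
\begin{proof}
Since $N-421\geq14,$ we can write $N-421=3m+8m'$ with $m,m'\geq0.$ Take
$\mathfrak h=\mathfrak{sl}_2^{\,m}\times\mathfrak{sl}_3^{\,m'}$ and
$\fg=\fg_2\times\mathfrak h.$ This algebra has nilpotent radical and trivial
centre, and it is not perfect. By the K\"unneth formula
\begin{equation}
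H^*(\fg,\fg)\cong\big(H^*(\fg_2,\fg_2)\otimes H^*(\mathfrak h,\CC)\big)\oplus
\big(H^*(\fg_2,\CC)\otimes H^*(\mathfrak h,\mathfrak h)\big).
\end{equation}
The second summand is zero because $\mathfrak h$ is semisimple, and the first
one vanishes in degrees at most two. So $\fg$ is rigid by Theorem \ref{th:NR}.
\end{proof}

\begin{remark}
The algebras $\fg_k$ are defined over $\mathbb Q,$ and cohomology commutes with
extension of scalars. Hence the vanishing of $H^p(\fg_k,\fg_k)$ for $p\leq2,$
together with the statements (2) and (3) of Theorem \ref{th:main}, holds over
every field of characteristic zero. We do not know the smallest dimension of an
algebra of class (c).
\end{remark}

\end{document}
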